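\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,mathabx}

\newcommand{\+}{\boxplus}
\newcommand{\m}{\boxminus}
\newcommand{\Sum}{\bigboxplus}
\newcommand{\del}{\setminus}
\newcommand{\ul}{\underline}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\begin{document}

\title{Perfect matroids over Helly hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
A skew hyperfield is \emph{Helly} if any finitely many pairwise intersecting hypersums have a common element. We show that over a Helly skew hyperfield satisfying Su's cancellation law, vectors and covectors of weak matroids are orthogonal. This extends the theorem of Bowler and Pendavingh on stringent skew hyperfields, and it applies to matroids valuated in any lattice-ordered group.

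We also show that the Helly property is necessary for vector elimination, and that over a perfect skew hyperfield it is sufficient. Finally, we give a criterion for the perfection of tracts which is stable under products, as requested by Baker and Zhang.
\end{abstract}
\maketitle

\section{Introduction}

Linear spaces, oriented matroids \cite{OM} and valuated matroids \cite{MT} share three properties. Their vectors are orthogonal to their covectors, a coordinate can be eliminated between two vectors, and each vector of a contraction lifts to a vector of the whole matroid. All three classes are instances of the matroids over hyperfields of Baker and Bowler \cite{BB}, but over a general hyperfield each of the three properties may fail \cite{An,BB}. Following Dress and Wenzel \cite{DW}, a coefficient domain is called \emph{perfect} if the first property always holds. Perfection has become a standard hypothesis, for instance in \cite{KL,Liu}.

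Bowler and Pendavingh \cite{BP} proved all three properties over \emph{stringent} skew hyperfields, those in which only sums of the form $a\+-a$ can have more than one value. Their proof passes to residue matroids, using the classification of Bowler and Su \cite{BS}. It also shows that perfection survives extension by a totally ordered group. In the commutative case, Baker and Zhang \cite{BZ} then derived perfection from a \emph{strong fusion axiom}, which for hyperfields is equivalent to stringency, and more generally from a modification (MSF) of that axiom. Le and Lowen \cite{LL} used this to show that almost all finite hyperfields are perfect. Neither fusion axiom is stable under products. Baker and Zhang therefore asked for a natural criterion for perfection that is stable under products and covers stringent hyperfields and partial fields.

The purpose of this paper is to identify the features of hyperaddition on which the three properties depend. A \emph{hypersum} in a skew hyperfield $H$ is a set of the form $a_1\+\cdots\+a_n$. We say that $H$ is \emph{Helly} if each finite family of pairwise intersecting hypersums has a common element. Writing $a\m b$ for $a\+(-b)$, we also consider the following condition on $a,b,x,y,z\in H$.
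\begin{itemize}
\item[(PC)] If $x\in 1\+a$, $y\in b\m 1$ and $z\in (a\+b)\cap(x\+y)$, then $z\in xb\m ay$.
\end{itemize}
For commutative $H$ this is the \emph{Pathetic Cancellation} property, which Su \cite{Su} introduced in the study of single-element extensions. We allow $z=0$, so that in the skew case (PC) includes the requirement that $a$ commutes with each element of $1\+a$.

We have three main results. Matroids over $H$ are weak matroids unless stated otherwise.

\begin{theorem}\label{thm:main}
Let $H$ be a Helly skew hyperfield satisfying {\rm(PC)}. Then $V\perp U$ for each vector $V$ and each covector $U$ of any left $H$-matroid.
\end{theorem}

Stringent skew hyperfields satisfy both hypotheses. So does the skew hyperfield of any lattice-ordered group. Some of the latter have only trivial homomorphisms to stringent skew hyperfields, so that their perfection cannot be obtained from \cite{BP} by embedding them in products. For the hyperfields of spaces of orderings, the hypotheses of Theorem \ref{thm:main} are also necessary.

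For the other two properties, the Helly condition is always necessary.

\begin{theorem}\label{thm:elim}
The following are equivalent for a skew hyperfield $H$.
\begin{itemize}
\item[(E)] If $V,W$ are vectors of a left $H$-matroid and $V_e=-W_e\neq0$, then there is a vector $Z\in V\+W$ with $Z_e=0$.
\item[(C)] For each left $H$-matroid $M$ and each element $e$, every vector of $M/e$ is the restriction of a vector of $M$.
\end{itemize}
These conditions imply that $H$ is Helly. If $H$ is perfect, then they hold if and only if $H$ is Helly.
\end{theorem}

Thus $H$ has all three properties exactly if it is perfect and Helly. We give vector axioms for this whole class in Theorem \ref{thm:axioms}.

The third result answers the question of Baker and Zhang. It concerns a tract $F$ with null set $N\subseteq\mathbb N[F^\star]$. We write $\|\sigma\|$ for the number of terms of a formal sum $\sigma$.

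\begin{theorem}\label{thm:tract}
A tract is perfect if the following hold for all formal sums $\alpha,\beta,\gamma,\delta,\sigma,\tau$.
\begin{itemize}
\item[(F1)] If $\alpha,\beta\in N$, then $\alpha+\beta\in N$.
\item[(F2)] If $\alpha+\beta\in N$ and $\gamma+\delta\in N$, then $\alpha\gamma-\beta\delta\in N$.
\item[(F3)] If $\|\sigma\|\geq4$, $\sigma^2\in N$ and $\sigma+\tau-\tau\in N$, then $\sigma\in N$.
\end{itemize}
These conditions are stable under products. They hold for partial fields and for all hyperfields satisfying {\rm(MSF)}, in particular for stringent hyperfields.
\end{theorem}

Every hyperfield satisfies (F1) and (F2). So a commutative hyperfield is perfect as soon as $\sigma^2\in N$ implies $\sigma\in N$ for sums of at least four terms. We do not obtain a classification of all perfect hyperfields; Section \ref{sec:open} explains what is missing.

The proof of Theorem \ref{thm:main} uses neither valuations nor a classification. We draw a line through the given covector, and we find on it one covector vanishing at each element of a chosen cocircuit. By induction these are orthogonal to all vectors, and an interpolation lemma transfers orthogonality back to the given covector.

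After the preliminaries in Section 2, we prove Theorem \ref{thm:elim} in Section 3 and Theorem \ref{thm:main} in Section 4. Section 5, on tracts, can be read independently of Sections 3 and 4. The examples are in Section 6.

\section{Matroids over hyperfields}

\subsection{Hyperfields}
We use the conventions of \cite[Section 2]{BP}. A \emph{skew hyperfield} $H$ consists of a multiplicative group $H^\star$, an absorbing element $0$, and a commutative and associative addition $\+$ whose values are nonempty subsets of $H$. Multiplication distributes over $\+$ on both sides, $a\+0=\{a\}$, each $a$ has a unique negative with $0\in a\+-a$, and $c\in a\+b$ if and only if $a\in c\m b$. A \emph{hyperfield} has commutative multiplication. Sums of sets are formed by taking unions, so that two sets $A,B$ meet exactly if $0\in A\m B$.

Reversing the multiplication of $H$ preserves the Helly property. It also preserves (PC), as one sees by applying (PC) to $(-b,-a,-y,-x,-z)$. So each of our statements has a \emph{mirror image}, with left and right interchanged.

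\subsection{Matroids and their minors}
Let $E$ be a finite set. The support of $X\in H^E$ is denoted $\ul X$, and $X\perp Y$ means that $0\in X\cdot Y:=\Sum_eX_eY_e$. A \emph{left signature} of a matroid on $E$ is a subset of $H^E$ consisting of one orbit under left multiplication by $H^\star$ for each circuit, with that circuit as its support.

A \emph{left $H$-matroid} $M$ is a matroid with a left signature $\cC$ and a right signature $\cD$ of its dual, such that $X\perp Y$ for all $X\in\cC$ and $Y\in\cD$ with $|\ul X\cap\ul Y|\leq3$. The members of $\cC$ and $\cD$ are the \emph{circuits} and \emph{cocircuits} of $M$. Interchanging them gives the dual of $M$, a right $H$-matroid. We call $M$ \emph{strong} if $\cC\perp\cD$.

Equivalently \cite[Section 2.2]{BP}, $\cC$ satisfies the circuit axioms: it avoids $0$; it is closed under left scaling; members with nested supports are proportional; and if $X,Y\in\cC$ are a modular pair with $X_e=-Y_e\neq0$, then some $Z\in\cC\cap(X\+Y)$ has $Z_e=0$. Here a pair with distinct supports is \emph{modular} if $\ul X\cup\ul Y$ does not properly contain a union of two distinct supports of members of $\cC$.

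Write $X\del e$ for the restriction of $X$ to $E\del e$. The circuits of the deletion $M\del e$ are the $X\del e$ with $X\in\cC$ and $X_e=0$. Its cocircuits are the nonzero $Y\del e$ of minimal support with $Y\in\cD$. The contraction $M/e$ is defined dually. Minors of strong matroids are strong.

We can add an element $e'$ \emph{in parallel} to $e$, as in \cite{BZ}. Each cocircuit is extended by $Y_{e'}=Y_e$. The new circuits are the copies of old circuits with $e'$ in place of $e$ and, unless $e$ is a loop, the multiples of $(1,-1)$ on $\{e,e'\}$. The nonzero terms of any product $X\cdot Y$ are then those of such a product in $M$, or are two opposite elements, or are absent. So the result is a left $H$-matroid. Dually, we can add $e'$ \emph{in series} to $e$.

\subsection{Vectors, covectors, and perfection}
A \emph{vector} of $M$ is a $V\in H^E$ with $V\perp\cD$, and a \emph{covector} is a $U\in H^E$ with $\cC\perp U$. The set of vectors is $\cV(M)$. The support of a vector meets no cocircuit in exactly one element, so it is a union of circuits. We call $M$ \emph{perfect} if all vectors are orthogonal to all covectors, and $H$ \emph{perfect} if all $H$-matroids are. The next lemma is immediate from the description of minors.

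\begin{lemma}\label{lem:zero}
Let $V$ be a vector and $U$ a covector of $M$. If $V_e=0$, then $V\del e$ and $U\del e$ are a vector and a covector of $M\del e$. If $U_e=0$, then they are a vector and a covector of $M/e$.
\end{lemma}

The following is due to Baker and Bowler \cite{BB} in the commutative case. We adapt the argument of \cite[Section 2.5]{BP}.

\begin{lemma}\label{lem:strong}
If all strong $H$-matroids are perfect, then all $H$-matroids are strong.
\end{lemma}
\begin{proof}
Let $M$ be a smallest matroid that is not strong. Choose a circuit $X$ and a cocircuit $Y$ with $X\not\perp Y$ so that $T:=\ul X\cap\ul Y$ is as small as possible. Then $|T|\geq4$, and hence $T\neq E$. Pick distinct $x,y\in T$, and a basis $B$ which contains $(\ul X\del T)\cup\{x,y\}$ and avoids $\ul Y\del\{x,y\}$.

Contracting $B\del\{x,y\}$ and restricting to $T$ gives a proper minor $M'$ of rank $2$. It is strong, and hence perfect. Each circuit of $M'$ is the restriction of a circuit of $M$ which meets $\ul Y$ in a proper subset of $T$. Each cocircuit of $M'$ is the restriction of a cocircuit which meets $\ul X$ in a proper subset of $T$. By the choice of $T$, the restrictions of $X$ and $Y$ to $T$ are a vector and a covector of $M'$. So $X\perp Y$, a contradiction.
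\end{proof}

\section{Helly hyperfields}

\subsection{Convex sets}
Call a subset of $H$ \emph{convex} if it is nonempty and is the intersection of a nonempty finite family of hypersums. Scalar multiples of convex sets are convex. If $H$ is Helly, then clearly any finitely many pairwise intersecting convex sets have a common element.

\begin{lemma}\label{lem:convex}
Let $H$ be Helly, and let $A_1,\ldots,A_n,B$ be convex with $\bigcap_iA_i\neq\emptyset$. Then
$$\Big(\bigcap_iA_i\Big)\+B=\bigcap_i(A_i\+B).$$
In particular, sums of convex sets are convex.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. If $z$ lies in the right-hand side, then $z\m B$ meets each $A_i$. Provided that $z\m B$ is convex, it therefore meets $\bigcap_iA_i$, and $z$ lies in the left-hand side. This proves the identity when $B$ is a hypersum. That case shows that $z\m B$ is convex for every convex $B$, and the general case follows.
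\end{proof}

\subsection{Boxes}
A \emph{box} is a family $A=(A_e)_{e\in E}$ of convex sets. It \emph{contains} $Z\in H^E$ if $Z_e\in A_e$ for all $e$. We write $X\perp A$ if $0\in\Sum_eX_eA_e$, and we define $A\perp Y$ likewise.

\begin{lemma}\label{lem:box}
Let $H$ be Helly, and let $M$ be a strong left $H$-matroid whose proper minors are perfect. Then each box $A$ with $\cC\perp A$ contains a covector, and each box $A$ with $A\perp\cD$ contains a vector.
\end{lemma}
\begin{proof}
We prove both statements by induction on $|E|$. By symmetry we need only treat the first. It suffices to show that any one set $A_e$ can be replaced by a singleton subset while preserving $\cC\perp A$.

For each of the finitely many circuits $X$ with $X_e=-1$, let $G_X:=\Sum_{f\neq e}X_fA_f$. We need an element of $A_e$ that lies in all $G_X$. Each $G_X$ is convex and meets $A_e$, so it remains to show that any two sets $G_X,G_{X'}$ meet.

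For each cocircuit $Y$, both $\Sum_{f\neq e}X_fY_f$ and $\Sum_{f\neq e}X'_fY_f$ contain $Y_e$. Hence the box $(X_f\m X'_f)_{f\neq e}$ is orthogonal to the cocircuits of $M\del e$. By induction it contains a vector $V$ of $M\del e$. Also by induction, $(A_f)_{f\neq e}$ contains a covector $U$ of $M\del e$. As $M\del e$ is perfect,
$$0\in\Sum_{f\neq e}V_fU_f\subseteq G_X\m G_{X'}.\qedhere$$
\end{proof}

\subsection{Elimination and minors}
\begin{proof}[Proof of Theorem \ref{thm:elim}]
We show that (E) and (C) are each equivalent to the following.
\begin{itemize}
\item[(B)] For each left $H$-matroid, each box of hypersums $A$ with $A\perp\cD$ contains a vector.
\end{itemize}

(B)$\Rightarrow$(E): Put $A_e=\{0\}$ and $A_f=V_f\+W_f$ for $f\neq e$. For each cocircuit $Y$ we have $\Sum_fA_fY_f\supseteq-(V_eY_e\+W_eY_e)\ni0$. So (B) applies.

(E)$\Rightarrow$(B): Write $A_e=\Sum_ja_{ej}$. For each $e$, add one element $e_j$ in parallel to $e$ for each $j$. Since $A\perp\cD$, assigning $a_{ej}$ to $e_j$ and $0$ to each $e\in E$ gives a vector of the extension. There is also a vector with entries $a_{ej}$ at $e$, $-a_{ej}$ at $e_j$, and $0$ elsewhere. We use these to eliminate the nonzero entries at the new elements one by one. Eliminating $e_j$ replaces the current entry $v$ at $e$ by an element of $v\+a_{ej}$, and affects no third coordinate. We end with a vector supported on $E$, whose restriction to $E$ is a vector of $M$ contained in $A$.

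(C)$\Rightarrow$(B): Add an element in series to each $e\in E$, and replace that new element by parallel copies $e_j$. Call the result $M^+$. Assigning $a_{ej}$ to $e_j$ gives a vector of $M^+/E$. Lift it to a vector of $M^+$, and let $V$ be the restriction of the lift to $E$. The cocircuits of $M$, extended by zeros, are cocircuits of $M^+$, so $V\in\cV(M)$. If $e$ is a coloop of $M$, then $V_e=0\in A_e$. Otherwise $M^+$ has a cocircuit which is $-1$ at $e$, $1$ at each $e_j$ and $0$ elsewhere, and again $V_e\in A_e$.

(B)$\Rightarrow$(C): Suppose first that $1\m1=\{0\}$. Any $z,z'\in a\+b$ then satisfy $z\m z'\subseteq(a\m a)\+(b\m b)=\{0\}$. So $H$ is a skew field, and (C) is linear algebra.

Otherwise, fix a nonzero $c\in1\m1$, and let $W\in\cV(M/e)$. For each cocircuit $Y$ of $M$ with $Y_e=-1$, pick $y\in\Sum_{f\neq e}W_fY_f$. The hypersum $yc^{-1}\m yc^{-1}$ contains $0$ and $y$. So the sum $A_e$ of these hypersums contains $0$ and all the chosen elements $y$. With $A_f=\{W_f\}$ for $f\neq e$ we have $A\perp\cD$, and a vector contained in $A$ is a lift of $W$.

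Next, consider the $H$-matroid whose only circuits are the multiples of $(1,\ldots,1)$. Its vectors are the constant tuples, and $A\perp\cD$ says that the sets $A_e$ meet pairwise. So (B) implies that $H$ is Helly. Conversely, if $H$ is perfect and Helly, then (B) follows from Lemmas \ref{lem:strong} and \ref{lem:box}.
\end{proof}

The analogue of (C) for deletion needs only perfection.

\begin{lemma}\label{lem:del}
If $H$ is perfect, then each vector $W$ of $M\del e$ extends by $0$ to a vector of $M$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:strong}, $Y\del e$ is a covector of $M\del e$ for each $Y\in\cD$. Hence $W\perp Y\del e$.
\end{proof}

\subsection{Vector axioms}
The vector axioms of \cite{BP} involve a composition operation which is defined only for stringent skew hyperfields. We replace their composition axiom by a converse of elimination.

\begin{theorem}\label{thm:axioms}
Let $H$ be a perfect Helly skew hyperfield. A set $\cV\subseteq H^E$ is the set of vectors of a left $H$-matroid if and only if it satisfies the following.
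\begin{itemize}
\item[(V0)] $0\in\cV$.
\item[(V1)] $a\cV\subseteq\cV$ for all $a\in H$.
\item[(V2)$^*$] Let $V\in H^E$ be such that $\ul V$ is a union of supports of members of $\cV$. Suppose that whenever $W\in\cV$, $\ul W\subseteq\ul V$ and $V_e=-W_e\neq0$, some $Z\in\cV\cap(V\+W)$ has $Z_e=0$. Then $V\in\cV$.
\item[(V3)] If $V,W\in\cV$ and $V_e=-W_e\neq0$, then some $Z\in\cV\cap(V\+W)$ has $Z_e=0$.
\end{itemize}
\end{theorem}
\begin{proof}
We begin with an observation. Let $Y$ be a cocircuit of a left $H$-matroid, let $e,f\in\ul Y$ be distinct, and let $V\in H^E$ with $V_e\neq0$. There is a circuit $X$ with $\ul X\cap\ul Y=\{e,f\}$ and $X_e=-V_e$. Then $X_fY_f=V_eY_e$, so that
\begin{equation}\label{eq:merge}
Z\in V\+X\text{ and }Z_e=0\quad\Longrightarrow\quad Z\cdot Y\subseteq V\cdot Y.
\end{equation}

Necessity: (V0) and (V1) are clear, and (V3) holds by Theorem \ref{thm:elim}. Let $V$ be as in (V2)$^*$. The restriction $M'$ of $M$ to $\ul V$ has no coloops, so the observation applies to each cocircuit $Y$ of $M'$. The hypothesis supplies a $Z$ as in \eqref{eq:merge}, which is a vector of $M'$ by Lemma \ref{lem:zero}. So $V$ restricts to a vector of $M'$, and $V\in\cV(M)$ by Lemma \ref{lem:del}.

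Sufficiency: Let $\cC$ consist of the nonzero members of $\cV$ of minimal support. We verify the circuit axioms as in \cite{BP}. If two members of $\cC$ with the same support were not proportional, then scaling and (V3) would give a nonzero member of $\cV$ of smaller support. For a modular pair $X,Y$ with $X_e=-Y_e\neq0$, (V3) gives a nonzero $Z\in\cV\cap(X\+Y)$ with $Z_e=0$. If $Z\notin\cC$, take $Z'\in\cC$ with $\ul{Z'}\subsetneq\ul Z$. Eliminating an element of $\ul{Z'}$ shows that $\ul Z$ contains the support of another member of $\cC$, different from $\ul{Z'}$. This contradicts modularity. So $\cC$ is the set of circuits of a left $H$-matroid $M$.

Suppose that $V\not\perp Y$ for some $V\in\cV$ and some cocircuit $Y$ of $M$. Choose $V$ so that $\ul V\cap\ul Y$ is minimal, and subject to that so that $\ul V$ is minimal. By \eqref{eq:merge} and (V3), the intersection cannot contain two elements, so it is a singleton $\{e\}$. Take $X\in\cC$ with $\ul X\subseteq\ul V$. Then $e\notin\ul X$, as a circuit cannot meet a cocircuit in a single element. Eliminating an element of $\ul X$ from $V$ now contradicts the minimality of $\ul V$. Hence $\cV\subseteq\cV(M)$.

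Finally, each $V\in\cV(M)$ lies in $\cV$, by induction on $|\ul V|$. Indeed, for $W$ and $e$ as in (V2)$^*$, Theorem \ref{thm:elim} gives a suitable $Z\in\cV(M)$. It has smaller support than $V$, and so belongs to $\cV$.
\end{proof}

\section{Perfection}
Throughout this section, $H$ is a Helly skew hyperfield satisfying (PC).

\subsection{Cocycles}
A \emph{cocycle} on a finite set $J$ is a matrix $d\in H^{J\times J}$ such that $d_{ii}=0$ and $d_{il}\in d_{ij}\+d_{jl}$ for all $i,j,l$. Equivalently, $d$ has zero diagonal, $d_{ji}=-d_{ij}$, and $0\in d_{ij}\+d_{jl}\+d_{li}$ for each triple. One may think of $d_{ij}$ as the difference of two points on a line. If $d_{ij}=0$, then rows $i$ and $j$ are equal, and so are columns $i$ and $j$.

\begin{lemma}\label{lem:ptolemy}
If $d$ is a cocycle and $d_{ij}\neq0$, then for all $f,l$ we have
$$d_{fl}\in d_{fj}d_{ij}^{-1}d_{il}\+d_{fi}d_{ji}^{-1}d_{jl}.$$
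\end{lemma}
\begin{proof}
Multiplying $d$ on the left by $d_{ij}^{-1}$, we may assume that $d_{ij}=1$. Now apply (PC) with $(a,b,x,y,z)=(d_{fi},d_{il},d_{fj},d_{jl},d_{fl})$.
\end{proof}

\begin{lemma}\label{lem:invert}
Let $d$ be a cocycle on $I\cup\{k\}$ with $d_{ik}\neq0$ for all $i\in I$. Then
$$d'_{ij}:=d_{ik}^{-1}d_{ij}d_{kj}^{-1},\qquad d'_{i\infty}:=d_{ik}^{-1},\qquad d'_{\infty j}:=d_{kj}^{-1},\qquad d'_{\infty\infty}:=0$$
defines a cocycle on $I\cup\{\infty\}$, the \emph{inversion} of $d$ at $k$.
\end{lemma}
\begin{proof}
For $i,j,l\in I$, Lemma \ref{lem:ptolemy} gives $d_{il}\in d_{ij}d_{kj}^{-1}d_{kl}\+d_{ik}d_{jk}^{-1}d_{jl}$. Multiplying by $d_{ik}^{-1}$ on the left and $d_{kl}^{-1}$ on the right yields $d'_{il}\in d'_{ij}\+d'_{jl}$. The case $l=i$ shows that $d'$ is skew-symmetric. The same multiplication turns $d_{il}\in d_{kl}\+d_{ik}$ into $d'_{il}\in d'_{i\infty}\+d'_{\infty l}$.
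\end{proof}

We will study the condition that, for convex sets $B_i$ and a single element $c\in H$,
\begin{equation}\label{eq:c}
c\in\Sum_{i\in J}B_id_{il}\qquad\text{for all }l\in J.
\end{equation}

\begin{lemma}\label{lem:single}
If $d$ is a cocycle and \eqref{eq:c} holds, then there are $b_i\in B_i$ such that $c\in\Sum_ib_id_{il}$ for all $l\in J$.
\end{lemma}
\begin{proof}
It suffices to shrink one set $B_j$ to a singleton while preserving \eqref{eq:c}. For each $l$ with $d_{jl}\neq0$, put
$$G_l:=\Big(c\m\Sum_{i\neq j}B_id_{il}\Big)d_{jl}^{-1}.$$
We need an element of $B_j$ that lies in all $G_l$. Each $G_l$ is convex and meets $B_j$, so it remains to show that $G_l$ meets $G_{l'}$. If $d_{ll'}=0$, these sets are equal.

Otherwise, put $\lambda:=d_{l'l}^{-1}d_{l'j}$ and $\lambda':=d_{ll'}^{-1}d_{lj}$. Then $1\in\lambda\+\lambda'$, and $d_{ij}\in d_{il}\lambda\+d_{il'}\lambda'$ for all $i$ by Lemma \ref{lem:ptolemy}. Taking $i=j$ gives $\mu:=d_{jl}\lambda=-d_{jl'}\lambda'\neq0$. By \eqref{eq:c} for column $j$, there are $b_i\in B_i$ with $c\in\Sum_{i\neq j}b_id_{ij}$. Hence
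$$(G_l\m G_{l'})\mu\supseteq c(\lambda\+\lambda')\m\Sum_{i\neq j}b_i(d_{il}\lambda\+d_{il'}\lambda')\supseteq c\m\Sum_{i\neq j}b_id_{ij}\ni0.\qedhere$$
\end{proof}

Over a field, \eqref{eq:c} says that an affine function is constant on $J$, so that its slope vanishes if $J$ has two different points. We aim for the same conclusion over $H$.
\begin{itemize}
\item[(K$_m$)] If $d$ is a nonzero cocycle, \eqref{eq:c} holds, and at most $m$ of the convex sets $B_i$ differ from $\{0\}$, then $0\in\Sum_iB_i$.
\end{itemize}

\subsection{Lines of covectors}
The next lemma constructs a line through $U$ in the direction $D$. We state it for an arbitrary set of constraints, because we will use it first to prove (K$_m$) and then again to prove Theorem \ref{thm:main}.

\begin{lemma}\label{lem:line}
Let $\mathcal X\subseteq H^E$, and let $U,D,V\in H^E$ satisfy $\mathcal X\perp U$, $\mathcal X\perp D$ and $V\perp D$. Suppose that $\ul U=E$, that $S:=\ul D$ is a nonempty proper subset of $E$, and that {\rm(K$_{|S|}$)} holds. Suppose also the following.
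\begin{itemize}
\item[$(*)$] If $A$ is a box such that $\mathcal X\perp A$, $A_k=\{0\}$ for some $k\in S$, and $|A_f|=1$ for all $f\notin S$, then $A$ contains a $Z$ with $\mathcal X\perp Z$ and $V\perp Z$.
\end{itemize}
Then $V\perp U$.
\end{lemma}
\begin{proof}
Replace $X_f,V_f,D_f$ by $X_fU_f$, $V_fU_f$, $U_f^{-1}D_f$. This lets us assume that $U_f=1$ for all $f$. Fix $o\in E\del S$. For growing sets $I$ with $o\in I\subseteq S\cup\{o\}$, we construct a matrix $d\in H^{E\times I}$ such that
\begin{enumerate}
\item[(a)] $d_{fo}=D_f$ for $f\in E$, and $d_{ii}=0$ for $i\in I$;
\item[(b)] $d_{fl}\in d_{fi}\+d_{il}$ for $f\in E$ and $i,l\in I$;
\item[(c)] each member of $\mathcal X\cup\{V\}$ is orthogonal to each column of $d$.
\end{enumerate}
We start with $I=\{o\}$ and the column $D$.

Suppose that $k\in S\del I$. Put $d_{kk}:=0$ and $d_{ik}:=-d_{ki}$ for $i\in I$. By (a) and (b), this gives a cocycle on $I\cup\{k\}$. Define
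$$A_k:=\{0\},\qquad A_f:=\bigcap_{i\in I}(d_{fi}\+d_{ik})\quad\text{for }f\neq k.$$
The hypersums indexed by $i$ and $l$ meet, since $d_{il}$ lies in both $d_{fl}\m d_{fi}$ and $d_{ik}\m d_{lk}$. So each $A_f$ is nonempty. It follows that $A_f=\{d_{fk}\}$ for $f\in I$, and $A_f=\{d_{ok}\}$ for $f\notin S$.

We claim that $X\perp A$ for each $X\in\mathcal X$. By Lemma \ref{lem:convex}, it suffices to show that
\begin{equation}\label{eq:goal}
0\in\Sum_{f\neq k}X_f\big(d_{f,\iota(f)}\+d_{\iota(f),k}\big)
\end{equation}
for each map $\iota:E\del k\to I$ which fixes $I$ and sends $E\del S$ to $o$. Put
$$B_\infty:=\Sum_{f\neq k}X_fd_{f,\iota(f)},\qquad C_i:=\Sum_{f\in\iota^{-1}(i)}X_f\quad(i\in I).$$
Then \eqref{eq:goal} reads $0\in B_\infty\+\Sum_iC_id_{ik}$. From $X\perp U$, and from (b) and (c), we obtain
\begin{equation}\label{eq:known}
-X_k\in\Sum_{i\in I}C_i,\qquad -X_kd_{kl}\in B_\infty\+\Sum_{i\in I}C_id_{il}\quad(l\in I).
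\end{equation}
If $d_{kl}=0$ for some $l\in I$, then the second relation is \eqref{eq:goal}.

Otherwise, let $d'$ be the inversion at $k$, and put $B_i:=C_id_{ik}$ for $i\in I$. After multiplying the second relation on the right by $d_{kl}^{-1}$, we can write \eqref{eq:known} as
$$-X_k\in\Sum_{i\in I\cup\{\infty\}}B_id'_{il}\qquad\text{for all }l\in I\cup\{\infty\}.$$
At most $|S|$ of these sets $B_i$ differ from $\{0\}$. This is clear if $|I|<|S|$. If $|I|=|S|$, then each $f\neq k$ lies in $I$ or outside $S$, so that $B_\infty=\{0\}$. Now (K$_{|S|}$) gives \eqref{eq:goal}, which proves the claim.

Take $Z$ as in $(*)$ to be column $k$ of $d$. This agrees with the entries already defined, and it preserves (a) and (c). The new instances of (b) are $d_{fk}\in d_{fi}\+d_{ik}$, which hold by the choice of $A$, and their reversals. So the construction continues until $I=S\cup\{o\}$.

Now fix any $k\in S$, and put
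$$B_o:=V_k\+\Sum_{f\notin S}V_f,\qquad B_k:=\{0\},\qquad B_i:=\{V_i\}\quad(i\in S\del k).$$
For $l\in I$ we have $d_{kl}\in d_{ko}\+d_{ol}$, and $d_{fl}=d_{ol}$ for $f\notin S$. So (c) gives $-V_kd_{ko}\in\Sum_{i\in I}B_id_{il}$ for all $l\in I$. The cocycle on $I$ is nonzero, as $d_{ko}=D_k$. By (K$_{|S|}$), we conclude that $0\in\Sum_iB_i=V\cdot U$.
\end{proof}

\begin{lemma}\label{lem:K}
{\rm(K$_m$)} holds for all $m$.
\end{lemma}
\begin{proof}
We prove (K$_m$) together with its mirror image, by induction on $m$. Suppose first that $B_j=\{0\}$ for all $j\neq i$. Column $i$ gives $c=0$. As $d\neq0$, there is an $l$ with $d_{il}\neq0$, and column $l$ gives $0\in B_i$. This settles $m\leq1$.

Now suppose that exactly $m\geq2$ of the sets, say $B_1,\ldots,B_m$, differ from $\{0\}$. If $d_{ij}=0$ for distinct $i,j\leq m$, replace $B_i,B_j$ by $B_i\+B_j,\{0\}$ and apply (K$_{m-1}$). So we may assume that all these $d_{ij}$ are nonzero, and we may restrict to $J=\{1,\ldots,m\}$. By Lemma \ref{lem:single} and (K$_{m-1}$), we may assume that $B_i=\{b_i\}$ with $b_i\neq0$.

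If $c=0$, then $d_{1l}\in d_{12}\+d_{2l}$ gives
$$-b_1d_{12}\in(b_1\+b_2)d_{2l}\+\Sum_{i>2}b_id_{il}\qquad(l\in J),$$
and (K$_{m-1}$) applies. So after scaling the $b_i$ on the left, we may assume that $c=1$.

If $m=2$, then $b_1d_{12}=1=b_2d_{21}$, and so $b_1=-b_2$.

If $m=3$, let $d'$ be the inversion of $d$ at $3$. Extend it skew-symmetrically to a new index $p$ by
$$d'_{p1}:=b_2d_{23}d'_{21},\qquad d'_{p2}:=b_1d_{13}d'_{12},\qquad d'_{p\infty}:=-b_3.$$
Multiply the relations \eqref{eq:c} for $l=1,2,3$ on the right by $d_{31}^{-1}$, $d_{32}^{-1}$ and $d'_{12}$ respectively. They become
$$d'_{\infty1}\in d'_{\infty p}\+d'_{p1},\qquad d'_{\infty2}\in d'_{\infty p}\+d'_{p2},\qquad d'_{12}\in d'_{1p}\+d'_{p2}.$$
So $d'$ is a cocycle on $\{1,2,\infty,p\}$. Lemma \ref{lem:ptolemy} gives
$$-b_3\in d'_{p2}(d'_{12})^{-1}d'_{1\infty}\+d'_{p1}(d'_{21})^{-1}d'_{2\infty}=b_1\+b_2.$$

Finally, let $m\geq4$. On $E:=J\cup\{\infty\}$, consider the tuples
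\begin{align*}
U&:=(b_1,\ldots,b_m;-1),& D&:=(-1,\,d_{13}d_{23}^{-1},\,d_{12}d_{32}^{-1},\,0,\ldots,0;0),\\
V&:=(1,\ldots,1;0),& Y^l&:=(d_{1l},\ldots,d_{ml};1)\quad(l\in J).
\end{align*}
We must show that $U\perp V$. We apply the mirror image of Lemma \ref{lem:line}, with $\mathcal X=\{Y^l:l\in J\}$ and $S=\{1,2,3\}$. The mirror image of (K$_3$) has already been established. We have $U\perp Y^l$ by \eqref{eq:c}, $D\perp Y^l$ by Lemma \ref{lem:ptolemy}, and $D\perp V$ because $d_{23}\in d_{13}\m d_{12}$.

To check $(*)$, let $A\perp\mathcal X$ be a box with $A_k=\{0\}$ for some $k\in S$ and with $A_\infty=\{-c'\}$. By Lemma \ref{lem:single}, there are $z_i\in A_i$ with $c'\in\Sum_iz_id_{il}$ for all $l\in J$. Since $z_k=0$, (K$_{m-1}$) gives $0\in\Sum_iz_i$. So $Z:=(z_1,\ldots,z_m;-c')$ satisfies $Z\perp\mathcal X$ and $Z\perp V$, as required.
\end{proof}

\subsection{Orthogonality}
\begin{proof}[Proof of Theorem \ref{thm:main}]
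By Lemma \ref{lem:strong}, it suffices to treat strong matroids $M$. We use induction on $|E|$, the case $E=\emptyset$ being trivial. Let $V$ be a vector. By Lemma \ref{lem:zero}, $V$ is orthogonal to every covector with a zero entry. So let $U$ be a covector with $\ul U=E$. Then $M$ has no loops.

If $M$ has rank $1$, then the circuits of size $2$ force $U$ to be a cocircuit, and $V\perp U$. Otherwise, let $D$ be any cocircuit, so that $\emptyset\neq\ul D\neq E$. Apply Lemma \ref{lem:line} with $\mathcal X=\cC$, using Lemma \ref{lem:K}. A box as in $(*)$ contains a covector $Z$ by Lemma \ref{lem:box}, and $V\perp Z$ because $Z_k=0$. So $(*)$ holds, and $V\perp U$.
\end{proof}

\section{Matroids over tracts}
A \emph{tract} $F$ consists of an abelian group $F^\star$ with a zero adjoined, and a subset $N$ of the semiring $\mathbb N[F^\star]$. The set $N$ is stable under $F^\star$, contains $0$ but not $1$, and contains $1+\epsilon$ for a unique $\epsilon\in F^\star$, denoted $-1$. Matroids over $F$ are defined as in Section 2, with $X\perp Y$ meaning that $\sum_eX_eY_e\in N$ \cite{BB}. A hyperfield is a tract in which a formal sum is null if its hypersum contains $0$. In a product of tracts, a sum is null if all its projections are.

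Lemma \ref{lem:strong} holds for tracts with the same proof, so we need only consider strong matroids. As in \cite{DW,BZ}, we allow vectors and covectors to have entries in $\mathbb N[F^\star]$. Lemma \ref{lem:zero} remains valid. The elimination step leading to \eqref{eq:DW} below also follows those papers. What we add is that it forces the inner product to be nilpotent modulo $N$.

\begin{lemma}\label{lem:tract}
Over a tract satisfying {\rm(F1)--(F3)}, let $V,U\in\mathbb N[F^\star]^E$ be a vector and a covector of a strong matroid. Then $\sigma:=\sum_eV_eU_e\in N$.
\end{lemma}
\begin{proof}
By (F1), $N$ is an ideal. We use induction on $|E|$, the case $E=\emptyset$ being trivial. By Lemma \ref{lem:zero}, a vector and a covector are orthogonal whenever one of them has a zero entry. In particular, we may assume that $V$ and $U$ have none. Let $\sigma_e$ and $\sigma_{ef}$ arise from $\sigma$ by omitting the summand indexed by $e$, and those indexed by $e$ and $f$, respectively.

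If $e$ is a coloop, then $V_e\in N$, and replacing $V_e$ by $0$ leaves a vector. Hence $\sigma=\sigma_e+V_eU_e\in N$. Loops are treated dually. So we may assume that there are neither, and that $|E|\geq2$.

If $|E|=2$, then after rescaling we have $V_1+V_2\in N$ and $U_1-U_2\in N$, and (F2) gives $\sigma\in N$. If $|E|=\|\sigma\|=3$, then all entries lie in $F^\star$ and the rank or the corank is $1$. Then $U$ is a cocircuit or $V$ is a circuit, and again $\sigma\in N$. So we may assume that $\|\sigma\|\geq4$.

Let $e\in E$, let $X$ be a circuit with $X_e=1$, and put $\gamma:=\sum_{f\neq e}X_fU_f$. Then $\gamma+U_e\in N$. Define $V'_e:=0$ and $V'_f:=V_f-V_eX_f$ for $f\neq e$. We claim that $V'$ is a vector. Given a cocircuit $Y$, put $\alpha:=\sum_{f\neq e}V_fY_f$ and $\delta:=\sum_{f\neq e}X_fY_f$. If $Y_e=0$, then $\alpha,\delta\in N$. Otherwise we may assume that $Y_e=1$, and then $\alpha+V_e\in N$ and $1+\delta\in N$. By (F1) or (F2) respectively, $\alpha-V_e\delta\in N$, as claimed. Since $V'$ has a zero entry,
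\begin{equation}\label{eq:DW}
\sigma_e-V_e\gamma\in N.
\end{equation}
Adding $V_e(\gamma+U_e)$ shows that $\sigma+\tau-\tau\in N$ for $\tau=V_e\gamma$.

Next, apply (F2) to \eqref{eq:DW} and $\gamma+U_e\in N$. This gives
$$\sigma\gamma=\sigma_e\gamma+V_e\gamma U_e\in N.$$
As this holds for every circuit $X$ with $X_e=1$, replacing the entry of $\sigma U$ at $e$ by $0$ yields a covector $U^{(e)}$. Dually, replacing the entry of $\sigma V$ at $f$ by $0$ yields a vector $V^{(f)}$. Fix $e\neq f$. From $V\perp U^{(e)}$, $V^{(f)}\perp U$ and $V^{(f)}\perp U^{(e)}$ we obtain
$$\sigma\sigma_e\in N,\qquad\sigma\sigma_f\in N,\qquad\sigma^2\sigma_{ef}\in N.$$
With $\beta:=V_eU_e+V_fU_f$, we have $\sigma^2=\beta(\sigma_e+\sigma_f)+\sigma_{ef}^2$ in $\mathbb N[F^\star]$. Multiplying by $\sigma^2$ shows that $\sigma^4\in N$. Since also $\sigma^2+\sigma\tau-\sigma\tau\in N$, (F3) gives $\sigma^2\in N$. A second application of (F3) gives $\sigma\in N$.
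\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tract}]
Perfection follows from Lemma \ref{lem:tract}. The conditions pass to products, because projections preserve sums, products, negatives and $\|\cdot\|$. For a partial field, $N$ consists of the formal sums that vanish in a commutative ring, and (F1)--(F3) are immediate.

In a hyperfield, (F1) is clear. For (F2), choose values $z$ of $\alpha$ and $w$ of $\gamma$ such that $-z$ and $-w$ are values of $\beta$ and $\delta$. Then $zw$ is a value of both $\alpha\gamma$ and $\beta\delta$.

The axiom (MSF) says that $\alpha+\gamma,\beta-\gamma\in N$ implies $\alpha+\beta\in N$, provided that $\|\alpha+\beta\|\geq4$ and that $\gamma=0$ or $\gamma\notin N$. Stringent hyperfields satisfy it \cite{BZ}. Suppose that in a hyperfield satisfying (MSF), a sum $\sigma=t_1+\cdots+t_n$ of $n\geq4$ nonzero terms has $\sigma^2\in N$ but $\sigma\notin N$. Let $z$ be a value of $\sigma$, so that $z\neq0$. Then $t_iz-t_i\sigma\in N$ and $t_i\sigma\notin N$. So (MSF) lets us replace the summands $t_i\sigma$ of $\sigma^2$ by $t_iz$, one at a time, without leaving $N$. We end with $\sigma z\in N$, a contradiction. This proves (F3).
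\end{proof}

\section{Related work}
We now apply our results to several classes of hyperfields from the literature. We will twice use the following standard observation. Suppose that there is a ternary operation, a \emph{median}, such that each set of a given family contains the median of three elements whenever it contains two of them. Then any $n$ pairwise intersecting sets of the family have a common element. Indeed, for $n\geq3$, induction gives elements $y_1,y_2,y_3$ with $y_i$ in all sets except possibly the $i$th. Their median lies in all the sets.

\subsection{Stringent hyperfields}
The next lemma shows that Theorem \ref{thm:main} contains \cite[Theorem 1]{BP}.

\begin{lemma}\label{lem:stringent}
Each stringent skew hyperfield is Helly and satisfies {\rm(PC)}.
\end{lemma}
\begin{proof}
In a stringent skew hyperfield, each hypersum is a singleton or contains $0$ (see \cite[Section 4.3]{BP} and \cite{BS}). The Helly property follows at once.

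Let $a,b,x,y,z$ be as in (PC). If $a\neq-1$, then $1\+a=\{x\}$, so that $xb\m ay=b\+a(b\m y)\supseteq b\+a\ni z$. If $b\neq1$, then $b\m1=\{y\}$, so that $xb\m ay=(x\m a)b\+a\supseteq b\+a\ni z$. In the remaining case, $xb\m ay=x\+y\ni z$.
\end{proof}

\subsection{Lattice-ordered groups}
Let $\Gamma$ be a lattice-ordered group, not necessarily abelian, and adjoin a least element $0$. Following Nakano's construction of hypergroups from lattices \cite{Na}, put
$$a\+b:=\{c:a\vee b=a\vee c=b\vee c\}.$$
We call the result $\Gamma_\vee$. If $\Gamma$ is totally ordered, this is the skew hyperfield $\Gamma_{\max}$ of valuated matroids.

We use some standard facts \cite{Gl}. The lattice $\Gamma$ is distributive, and multiplication distributes over $\vee$ and $\wedge$. Elements $u,v$ with $u\wedge v=1$ commute. Finally, $a=a^+(a^-)^{-1}$ with $a^+\wedge a^-=1$, where $a^\pm:=a^{\pm1}\vee1$.

\begin{theorem}\label{thm:lgroup}
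$\Gamma_\vee$ is a Helly skew hyperfield satisfying {\rm(PC)}. Hence it is perfect, it satisfies {\rm(E)} and {\rm(C)}, and Theorem \ref{thm:axioms} applies to it.
\end{theorem}
\begin{proof}
Call a list \emph{balanced} if each entry is at most the join of the others. Embed $\Gamma\cup\{0\}$ in a power of the lattice $\{0,1\}$, preserving the least element. Then a list is balanced exactly if no coordinate has precisely one $1$. Checking coordinatewise, a concatenation $(\alpha,\beta)$ is balanced if and only if $(\alpha,z)$ and $(\beta,z)$ are balanced for some $z$, and one may take $z=\bigvee\alpha\wedge\bigvee\beta$. So $\+$ is associative, and the hypersum of $\alpha$ is $\{c:(\alpha,c)\text{ is balanced}\}$. The other hyperfield axioms are clear, with $-a=a$. Membership in a hypersum is decided coordinatewise, so the median $(p\wedge q)\vee(q\wedge r)\vee(r\wedge p)$ shows that $\Gamma_\vee$ is Helly.

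Let $a,b,x,y,z$ be as in (PC). If $a,x\neq0$, then $a^+=x^+$ and $a^-\wedge x^-=(a\vee x)^{-1}\vee1=1$. Thus $a^+,a^-,x^-$ commute with one another. So $ax=xa$ in all cases.

Put $w:=xb\vee ay$. We have $1\leq b\vee y$, $1\leq a\vee x$, $a\leq1\vee x$ and $x\leq1\vee a$. Therefore
$$a\leq ab\vee ay\leq b\vee w,\qquad x\leq xb\vee xy\leq y\vee w,\qquad b\wedge y\leq(x\vee a)(b\wedge y)\leq w.$$
Hence $z\leq(a\vee b)\wedge(x\vee y)\leq w\vee(b\wedge y)=w$.

If $x\neq0$, then $(x^{-1}a,\,x^{-1}z,\,x^{-1},\,x^{-1}y,\,x^{-1}b)$ also satisfies the hypotheses of (PC). The inequality just proved gives $x^{-1}b\leq x^{-2}z\vee x^{-1}ax^{-1}y$, that is, $xb\leq z\vee ay$. This is trivial if $x=0$. Interchanging $(a,b)$ with $(x,y)$ gives $ay\leq z\vee xb$. So $z\in xb\+ay$.
\end{proof}

For example, let $\Gamma$ consist of the increasing bijections of $\mathbb R$ with bounded support, ordered pointwise. Let $\varphi$ be a homomorphism from $\Gamma_\vee$ to a stringent skew hyperfield. In the target, $1\+1$ contains $0$ and $1$. By \cite{BS}, the target is therefore $\Delta_{\max}$ for a totally ordered group $\Delta$. Each $u\leq1$ in $\Gamma$ has a conjugate $v$ with disjoint support. Then $u,v\in1\+1$ and $1\in u\+v$, so that $\max\{\varphi(u),\varphi(v)\}=1$. By conjugacy, $\varphi(u)=1$. Such elements generate $\Gamma$, so $\varphi$ is trivial on $\Gamma$. Thus push-forwards to stringent skew hyperfields retain only the underlying matroid of a $\Gamma_\vee$-matroid.

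\subsection{Spaces of orderings}
A space of orderings consists of a nonempty set $\Omega$ and a suitable subgroup $G\subseteq\{\pm1\}^\Omega$ containing $-1$ \cite{Ma1}. Marshall \cite{Ma2} showed that $H=G\cup\{0\}$ is then a hyperfield, where for $a,b\in G$ we have $a\m a=H$ and
$$a\+b=\{c\in G:c(\omega)\in\{a(\omega),b(\omega)\}\text{ for all }\omega\}\qquad(a\neq-b).$$
Sums of two elements are determined pointwise, so $H$ inherits (PC) from the sign hyperfield.

\begin{theorem}\label{thm:real}
For such a hyperfield $H$, the following are equivalent: {\rm(1)} $H$ is perfect; {\rm(2)} $G$ is closed under the pointwise majority of three elements; {\rm(3)} $H$ is Helly.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2): Consider the oriented matroid of four points in order on a line, as an $H$-matroid. Its cocircuits are the multiples of $(\operatorname{sign}(i-l))_i$ for $l=1,\ldots,4$, and its circuits alternate in sign on triples. For $a,b\in G$, the tuple $(a,-a,1,-1)$ is a vector and $(b,1,1,-b)$ is a covector, since each relevant product has two opposite terms. So $0\in ab\m a\+1\+b$, and there is a $g\in(1\+b)\cap(a\m ab)$. These two sets do not both contain $0$, so $g\in G$. We have $g=1$ where $b=1$, and $g=a$ where $b=-1$. Thus $g$ is the majority of $1,a,b$, and scaling gives (2).

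(2)$\Rightarrow$(3): A hypersum containing $0$ equals $\{0\}$ or $H$, so we may disregard it. Any other hypersum $A$ satisfies $A\+A=A$, because $a\+a=\{a\}$. The majority of $p,q,r$ lies in $p\+q$, so the median observation applies.

(3)$\Rightarrow$(1) is Theorem \ref{thm:main}.
\end{proof}

Condition (2) is a form of the strong approximation property \cite{Ma1}.

\subsection{Single-element extensions}
Say that the \emph{extension criterion} of Crapo and Las Vergnas holds over a hyperfield $H$ if the following is true for each $H$-matroid $M$. An $H^\star$-equivariant map $\cD\to H$ gives the new coordinates of the cocircuits in a single-element extension of $M$, provided that it does so for each rank $2$ contraction of $M$. Su \cite{Su} proved that this criterion holds exactly if $H$ satisfies (PC). Combining this with Theorems \ref{thm:main} and \ref{thm:elim} gives an exact description of the hyperfields to which this part of oriented matroid theory extends.

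\begin{corollary}
A hyperfield is perfect and satisfies {\rm(E)}, {\rm(C)} and the extension criterion if and only if it is Helly and satisfies {\rm(PC)}.
\end{corollary}

\subsection{The hypotheses of Theorem \ref{thm:main}}\label{sec:open}
Neither hypothesis can be omitted. The triangle hyperfield is Helly, since its hypersums are intervals. It carries weak matroids that are not strong \cite{BB}, so it is not perfect. The space of orderings with $G=\{g\in\{\pm1\}^4:g_1g_2g_3g_4=1\}$ gives a hyperfield satisfying (PC), which is not perfect by Theorem \ref{thm:real}.

On the other hand, neither hypothesis is necessary for perfection. In both of the following hyperfields $H=G\cup\{0\}$, each sum of four or more nonzero terms contains $0$, so that $H$ is perfect by Theorem \ref{thm:tract}. Here $g,h$ denote distinct elements of $G$.
\begin{itemize}
\item Let $|G|=3$, $g\+g=H$ and $g\+h=\{g,h\}$. Then $H$ is not Helly, so it fails (E) and (C).
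\item Let $G=\langle t\rangle$ be infinite, $g\+g=H\del\{g\}$ and $g\+h=G$. Hypersums are singletons or cofinite, so $H$ is Helly. But (PC) fails for $(a,b,x,y,z)=(t^2,t^4,t,t^3,t^5)$.
\end{itemize}
We were unable to settle the following question. By Theorem \ref{thm:elim}, a positive answer would characterize algebraically the hyperfields with the three properties of the introduction, with no reference to extensions.

\begin{question}
Let $H$ be a Helly hyperfield over which all matroids on four elements are perfect. Is $H$ perfect?
\end{question}

\end{document}
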